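\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\begin{document}

\title{Reflection eigenvalues of a chaotic cavity at arbitrary absorption:\\ a Laguerre ensemble with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without time-reversal symmetry, the $N$ reflection eigenvalues of an absorbing chaotic cavity are distributed, after a change of variables, as the positive eigenvalues of a Wishart matrix minus a projector. This is exact for any $N$ and any ratio $\gamma$ of dwell time to absorption time. It yields all correlation functions and the limit laws of the extreme eigenvalues, including the window $|\gamma-1|\sim N^{-1/2}$ in which perfect absorption sets in. With time-reversal symmetry and even $N$, the distribution of the smallest eigenvalue $R_{\min}$ is a Pfaffian. In both symmetry classes ($\beta=2,1$), $N^2R_{\min}$ becomes exponentially distributed with rate $\beta(\gamma-1)/2$ for $\gamma>1$.
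\end{abstract}

\section{Problem}

This note asks what becomes of the Laguerre ensemble of Beenakker and Brouwer \cite{BB} when the absorption is no longer weak. A chaotic cavity with uniform absorption is coupled without a barrier to a waveguide with $N$ modes. Its scattering matrix $S$ is subunitary, and the eigenvalues $R_k$ of $SS^\dagger$ are the reflection eigenvalues. Their distribution depends on the symmetry index $\beta$ and on the ratio $\gamma$ of the mean dwell time to the absorption time. We use the notation
\[
\lambda_k=\frac{R_k}{1-R_k},\qquad d=\gamma N,\qquad x_k=d\lambda_k,\qquad n=\frac{\beta N}{2},\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\]
For $\gamma\ll1$ the result of Ref.~\cite{BB} is
\begin{equation}
P(x)\propto|\Delta(x)|^\beta\prod_k x_k^{\,n}\,e^{-\beta x_k/2}.\label{weak}
\end{equation}
For $\gamma\gg1$ the factor $x_k^n$ is absent \cite{Kogan,BB}.

The most general formula to date is due to Grabsch \cite{Grabsch}, who built on Refs.~\cite{BB97,VK}. It holds for any $\gamma$ and $\beta=1,2,4$, provided that $n$ is an integer. In terms of his variables $\Gamma_k=\gamma+x_k/N$ and $t_j=\gamma-u_j/N$, it says that $P(x)\propto\int_{[0,d]^n}w(x,u)\,du$ for $x_k>0$, with
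\begin{equation}
w=|\Delta(x)|^\beta|\Delta(u)|^{4/\beta}\prod_{k=1}^Ne^{-\beta x_k/2}\prod_{j=1}^n[u_j(d-u_j)]^{2/\beta-1}e^{u_j}\prod_{j,k}(x_k+u_j).\label{w}
\end{equation}
This is our starting point. It is an unnormalized integral whose dimension grows with $N$, and it was used in Ref.~\cite{Grabsch} for the cumulants of the Wigner time delay at small and large $\gamma$.

More is known about the mean eigenvalue density. Savin and Sommers calculated it for $\beta=2$ and any $N$ \cite{SS03}. For $N\to\infty$ it has a gap at $R=0$ that closes at $\gamma=1$ \cite{B98,SS04}. The density does not determine the fluctuations of the smallest eigenvalue $R_{\min}$, which is the lowest reflectance attainable by shaping the incident wave. The condition $R_{\min}=0$ is known as coherent perfect absorption \cite{CPA}. In chaotic cavities it has been studied through the zeros of $\det S$ \cite{FSK}; see Ref.~\cite{FS} for a recent review. To our knowledge, neither the higher correlation functions nor any limit law for an extreme eigenvalue has been obtained at general $\gamma$.

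Is there a classical ensemble behind Eq.~\eqref{w}, and how does $R_{\min}$ reach zero?

\section{Solution}

We take $\beta=2$ in the first three subsections, and restore $\beta$ in the last two.

\subsection{Matrix model}

Let $G$ be a $2N\times N$ matrix of independent complex Gaussians, with zero mean and $\langle|G_{ij}|^2\rangle=1$. Consider
\begin{equation}
X=GG^\dagger-\diag(0_N,\,d\,1_N).\label{X}
\end{equation}
We find its eigenvalue distribution by adding the columns of $G$ one at a time. This method, and Eq.~\eqref{sum} below, are known from Refs.~\cite{FR,KR}.

Let $A$ be Hermitian with eigenvalues $a_1<\dots<a_{2N}$, and let $g$ be a column of $G$, written in the eigenbasis of $A$. The eigenvalues $b_j$ of $A+gg^\dagger$ satisfy
\[
\prod_i\frac{z-b_i}{z-a_i}=1-\sum_j\frac{|g_j|^2}{z-a_j},\qquad\text{so}\qquad |g_j|^2=-\frac{\prod_i(a_j-b_i)}{\prod_{i\ne j}(a_j-a_i)}.
\]
This maps the positive $|g_j|^2$ one-to-one onto the interlacing sequences $a_1<b_1<a_2<\dots<b_{2N}$. Since $\partial|g_j|^2/\partial b_i=|g_j|^2/(b_i-a_j)$, the Jacobian is a Cauchy determinant, equal to $\Delta(b)/\Delta(a)$. The Gaussian weight is $\exp[-\sum_j(b_j-a_j)]$. The interlacing condition is expressed by $\det\Theta(b_i-a_j)$, with $\Theta$ the unit step function.

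The density of the ordered $b$'s is therefore $[\Delta(b)/\Delta(a)]\det f_1(b_i-a_j)$, where $f_k(\xi)=\Theta(\xi)\xi^{k-1}e^{-\xi}/(k-1)!$. The convolution of $f_k$ and $f_1$ is $f_{k+1}$, so after $N$ steps Andr\'eief's identity gives, for $A+GG^\dagger$,
\begin{equation}
P(b)=\frac{\Delta(b)}{\Delta(a)}\det f_N(b_i-a_j).\label{sum}
\end{equation}

Now let $N$ of the $a_j$ tend to $0$ and the other $N$ to $-d$. Within each group we replace the columns by divided differences of order $k=0,\dots,N-1$, which leaves a factor $d^{N^2}$ of $\Delta(a)$. The divided differences are bounded by a multiple of $e^{-|b|/2}$, so the limit may be taken under the integral.

In the limit, column $k$ of the group at $a$ is $\Theta(b-a)e^{a-b}$ times a polynomial of degree $N-1$ in $b-a$. Its lowest term is $\pm(b-a)^{N-1-k}/[k!(N-1-k)!]$. Triangular column operations reduce the two groups to $\Theta(b)b^ke^{-b}$ and $e^{-d}\Theta(b+d)b^ke^{-b}$. Subtracting a multiple of the first from the second leaves two sets of functions with disjoint supports $(0,\infty)$ and $(-d,0)$.

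The determinant therefore vanishes unless there are $N$ eigenvalues $x_k$ in the first interval and $N$ eigenvalues $-u_j$ in the second. It then factorizes into two Vandermonde determinants. Because $\Delta(b)=|\Delta(x)\Delta(u)|\prod_{j,k}(x_k+u_j)$, the density of the ordered eigenvalues of $X$ is
\begin{equation}
P(x,u)=\frac{e^{-Nd}}{d^{N^2}\prod_{k=0}^{N-1}k!^4}\;\Delta(x)^2\Delta(u)^2\prod_ke^{u_k-x_k}\prod_{j,k}(x_k+u_j).\label{joint}
\end{equation}
This is precisely the weight \eqref{w} for $\beta=2$, now with its normalization. We have thus proved the central result:
\begin{quote}
\emph{For $\beta=2$, any $N$ and any $\gamma>0$, the variables $\gamma NR_k/(1-R_k)$ have the same joint distribution as the $N$ positive eigenvalues of the matrix \eqref{X}.}
\end{quote}
The auxiliary variables of Ref.~\cite{Grabsch} turn out to be the negative eigenvalues. For $d\to0$ the positive eigenvalues become those of $G^\dagger G$, which is Eq.~\eqref{weak}. For $d\to\infty$ only the upper square block of $G$ contributes, which gives the strong-absorption ensemble.

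An equivalent form will be useful. Write $G_1,G_2$ for the upper and lower square blocks of $G$, and $W_i=G_i^\dagger G_i$. For $\lambda>0$ we have $X-d\lambda=GG^\dagger-d\,\Sigma^{-1}$, with $\Sigma=\diag(\lambda^{-1}1_N,(1+\lambda)^{-1}1_N)$. By Sylvester's law of inertia, \emph{the number of $\lambda_k$ greater than $\lambda$ equals the number of eigenvalues greater than $\gamma$ of}
\begin{equation}
M(\lambda)=\frac1NG^\dagger\Sigma G=\frac1N\left(\frac{W_1}{\lambda}+\frac{W_2}{1+\lambda}\right).\label{M}
\end{equation}

\subsection{Correlation functions}

The distribution \eqref{sum} is a biorthogonal ensemble \cite{Borodin}. Its correlation functions are determinants of the kernel $\sum_jQ_j(x)f_N(x'-a_j)$, where the polynomials $Q_j$ have degree less than $2N$ and satisfy $\int Q_j(\xi)f_N(\xi-a_k)\,d\xi=\delta_{jk}$. On polynomials, integration against $f_N(\xi-a)$ acts as $(1-\partial_a)^{-N}$. Hence $Q_j=(1-\partial)^N\ell_j$, with $\ell_j$ the Lagrange interpolation polynomials for the nodes $a_j$.

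We only need $x'>0$ and $a_j\le0$. There $f_N(x'-a)$ coincides with the entire function $F(a)=(x'-a)^{N-1}e^{a-x'}/(N-1)!$. With $p(z)=\prod_j(z-a_j)$, Hermite's interpolation formula reads
\[
\sum_j\ell_j(z)F(a_j)=F(z)-\oint\frac{dv}{2\pi i}\frac{F(v)\,p(z)}{p(v)(v-z)},
\]
where the contour encloses $z$ and all nodes. The operator $(1-\partial)^N$ annihilates $F$. We apply it to the integral by means of
\[
(1-\partial_x)^N\psi(x)=(-1)^NN!\oint\frac{dz}{2\pi i}\frac{e^{x-z}\psi(z)}{(z-x)^{N+1}}.
\]
We then set $p(z)=z^N(z+d)^N$, rescale all variables by $d$, and drop a factor $e^{x-x'}$ that cancels from determinants. The $v$-contour may be opened into a vertical line, because the integrand decays as $|v|^{-N-2}$ to the left of it.

The result is that the $m$-point correlation function of the $\lambda_k$ is $\det[K(\lambda_i,\lambda_j)]_{i,j=1}^m$, with
\begin{equation}
K(\lambda,\lambda')=N\oint_{|z|=c'}\frac{dz}{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{dv}{2\pi i}\,\frac{e^{\gamma N(v-z)}}{zv(v-z)}\left(\frac{1+z}{1+v}\right)^{N}\frac{(1-\lambda'/v)^{N-1}}{(1-\lambda/z)^{N+1}}\label{K}
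\end{equation}
and $\lambda<c'<c$. Determinantal structure was noticed for a related problem, a cavity with a non-ideal lead, in Ref.~\cite{VK}; similar contour integrals for sums of random matrices appear in Ref.~\cite{CKW}. For $N=1$ one finds $K(\lambda,\lambda)=e^{-\gamma\lambda}[\gamma+(\gamma\lambda-1)(1-e^{-\gamma})]$, which is the exact single-channel distribution quoted in Ref.~\cite{BB}.

\subsection{Extreme eigenvalues for many channels}

The matrix \eqref{M} is a correlated Wishart matrix, to which the following theorem of Hachem, Hardy, and Najim \cite{HHN} applies. Suppose that the eigenvalues $\Sigma_i$ of $\Sigma$ stay in a compact subset of $(0,\infty)$ and have a limiting distribution. Define $h(m)=1/m+N^{-1}\sum_i\Sigma_i/(1-m\Sigma_i)$. Let $m_+$ be its stationary point in $(0,1/\max\Sigma_i)$ and $m_-$ its stationary point in $(-\infty,0)$, and suppose that these stay away from the $1/\Sigma_i$. Then the largest and smallest eigenvalues of $M$ are
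\[
h(m_\pm)\pm N^{-2/3}\,|h''(m_\pm)/2|^{1/3}\chi_\pm,
\]
where $\chi_\pm$ converge in distribution to the unitary Tracy--Widom law.

In our case $h=1/m+1/q+1/(1+q)$, with $q=\lambda-m>0$. The conditions $h'=0$ and $h=\gamma$ become
\[
\frac1{m_\pm}=\pm\sqrt{q^{-2}+(1+q)^{-2}},\qquad \gamma=\frac1q+\frac1{1+q}+\frac1{m_\pm}.
\]
As $q$ runs through $(0,\infty)$, the right-hand side of the second equation decreases from $\infty$ to $0$ for the upper sign, and from $1$ to $0$ for the lower sign. The solutions are
\begin{equation}
q_\pm=\frac{4-\gamma\pm\sqrt{8+\gamma^2}}{2\gamma},\qquad \lambda_\pm=q_\pm+m_\pm,
\end{equation}
the lower one existing only for $\gamma<1$. These are the edges of the mean density found in Ref.~\cite{SS04}.

The edge $h(m_\pm)$ moves with $\lambda$ at the rate $\partial h/\partial\lambda=-m_\pm^{-2}$. We apply the theorem at $\lambda=\lambda_\pm+O(N^{-2/3})$ and use the counting rule above Eq.~\eqref{M}. This gives, in distribution,
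\begin{equation}
\lambda_{\max}=\lambda_++c_+N^{-2/3}\chi_+\quad(\gamma>0),\qquad
\lambda_{\min}=\lambda_--c_-N^{-2/3}\chi_-\quad(\gamma<1),\label{TW}
\end{equation}
with $c_\pm=|m_\pm|\,\bigl|1+m_\pm^3[q_\pm^{-3}+(1+q_\pm)^{-3}]\bigr|^{1/3}$.

For the smallest eigenvalues at $\gamma\ge1$ we return to Eq.~\eqref{K}. Substitute $z=\epsilon Z$, $v=\epsilon V$, $\lambda=\epsilon\sigma/N$, with $c'=\epsilon$ and $c=2\epsilon$. The exponent $N[\gamma v-\ln(1+v)]$ has a finite limit $\phi(V)$ in two regimes:
\begin{align*}
&\gamma>1\text{ fixed}:&&\epsilon=[N(\gamma-1)]^{-1},&&\phi(V)=V;\\
&\gamma=1+tN^{-1/2}:&&\epsilon=N^{-1/2},&&\phi(V)=tV+\tfrac12V^2.
\end{align*}
On the $v$-contour, $|e^{\gamma Nv}(1+v)^{-N}|$ is largest at the real point, where it is bounded in $N$. Moreover $|1-\lambda'/v|^{N-1}\le e^{\sigma'/2}$, and $|V(V-Z)|^{-1}$ is integrable. By dominated convergence, uniformly for bounded $\sigma,\sigma'$,
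\begin{equation}
\frac{\epsilon}{N}K\to K_\infty(\sigma,\sigma')=\oint_{|Z|=1}\frac{dZ}{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{dV}{2\pi i}\,\frac{e^{\phi(V)-\phi(Z)+\sigma/Z-\sigma'/V}}{ZV(V-Z)}.\label{Kinf}
\end{equation}
Uniform convergence of the kernel implies convergence of the Fredholm determinants that give the gap probabilities. On these scales $R_k$ and $\lambda_k$ may be interchanged.

For $\gamma>1$ we write $e^{V-Z}/(V-Z)=\int_0^1e^{s(V-Z)}ds+1/(V-Z)$. The last term drops out when the $V$-contour is closed to the right. What remains is the Bessel kernel $\int_0^1J_0(2\sqrt{s\sigma})J_0(2\sqrt{s\sigma'})\,ds$, in the variable $\sigma=(\gamma-1)N^2R$.

At the threshold we obtain
\begin{equation}
\lim_{N\to\infty}\Prob(N^{3/2}R_{\min}>\sigma)=\det(1-K_\infty)_{L^2(0,\sigma)},\qquad \gamma=1+tN^{-1/2}.\label{crit}
\end{equation}
Here $K_\infty$ is the hard-edge Pearcey kernel, known from non-intersecting squared Bessel paths \cite{KMW}. (Equation~\eqref{joint} is an Angelesco ensemble on touching intervals; critical points of such ensembles were studied in Ref.~\cite{DK}.) The probability density of $N^{3/2}R_{\min}$ at zero is
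\[
K_\infty(0,0)=\int_{-\infty}^t(t-s)\,e^{-s^2/2}\frac{ds}{\sqrt{2\pi}},
\]
which describes how the onset of perfect absorption is rounded.

\subsection{Smallest eigenvalue in the other symmetry classes}

We have no matrix model for $\beta\ne2$, but the distribution of the smallest eigenvalue can still be calculated. Let $Z(y,d)$ be the integral of $w$ over all $x_k>y$ and $0<u_j<d$, so that
\[
E(\lambda)\equiv\Prob(\lambda_{\min}>\lambda)=Z(y,d)/Z(0,d),\qquad y=d\lambda.
\]
We use Jack polynomials $C_\kappa$ with parameter $\beta/2$, normalized by $\sum_{|\kappa|=k}C_\kappa(s)=(\sum_js_j)^k$. The number of parts of the partition $\kappa$ is $l(\kappa)$, and $[a]_\kappa=\prod_i(a-2(i-1)/\beta)_{\kappa_i}$. We need two standard identities \cite{Forrester,Macdonald}.

The first is the Laguerre average of a product of $n$ characteristic polynomials, combined with Kummer's transformation:
\begin{equation}
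\begin{split}
\int_{x_k>0}|\Delta(x)|^\beta\prod_ke^{-\beta x_k/2}\prod_{j,k}(x_k+s_j)\,dx&\propto{}_1F_1(-N;N;-s)\\
&=e^{-\sum_js_j}\sum_{l(\kappa)\le n}\frac{[2N]_\kappa}{[N]_\kappa}\frac{C_\kappa(s)}{|\kappa|!}.
\end{split}\label{J1}
\end{equation}

The second concerns $Y=\diag(y1_n,(y+d)1_n)$. Let $U$ be a Haar-distributed unitary matrix, with quaternion, complex, or real elements for $\beta=1,2,4$, respectively. The $n\times n$ corner of $UYU^\dagger$ has eigenvalues $y+u_j$, with the Jacobi density $\propto|\Delta(u)|^{4/\beta}\prod_j[u_j(d-u_j)]^{2/\beta-1}$. The averaging property of zonal polynomials gives, for this density,
\begin{equation}
\langle C_\kappa(y+u)\rangle=C_\kappa(Y)\frac{C_\kappa(1_n)}{C_\kappa(1_{2n})}=C_\kappa(Y)\frac{[N]_\kappa}{[2N]_\kappa}.\label{J2}
\end{equation}

Shift $x_k$ by $y$ in $Z(y,d)$ and apply Eq.~\eqref{J1} with $s_j=y+u_j$. The factors $e^{u_j}$ cancel, so Eq.~\eqref{J2} applies, and then the Pochhammer symbols cancel as well. The normalization of the Jacobi density scales as $d^{\,nN+N-n}$, hence
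\[
Z(y,d)=\text{const}\times d^{\,nN+N-n}e^{-2ny}\sum_{l(\kappa)\le n}C_\kappa(Y)/|\kappa|!.
\]
At $y=0$ the matrix $Y$ has rank $n$, so the restriction on $\kappa$ is void and the sum is $e^{nd}$. We conclude that
\begin{equation}
Z(0,d)=\text{const}\times d^{\,nN+N-n}e^{nd},\qquad E(\lambda)=e^{-\tr Y}\sum_{l(\kappa)\le n}\frac{C_\kappa(Y)}{|\kappa|!},\label{series}
\end{equation}
with $Y=\gamma N\diag(\lambda1_n,(1+\lambda)1_n)$. Truncated exponential series of this kind are familiar for the smallest eigenvalue of a Wishart matrix \cite{Muirhead}.

For $\beta=1$ the series can be summed. With $z_1,\dots,z_n$ on the unit circle, the orthogonality of the Jack polynomials \cite{Forrester,Macdonald} gives
\[
\oint|\Delta(z)|^4\,\frac{C_\kappa(1/z)}{C_\kappa(1_n)}\prod_je^{z_j}\frac{dz_j}{z_j}=\frac{\text{const}}{[N-1]_\kappa}.
\]
Adding one to each of the $n$ parts of $\kappa$ multiplies the integrand by $\prod_jz_j^{-1}$, and turns $[N-1]_\kappa$ into a constant times $[N]_\kappa$. Since $|\Delta|^4=\Delta^4\prod_jz_j^{2-N}$, it follows that $C_\kappa(1/z)$ has the average $C_\kappa(1_n)/[N]_\kappa$ with respect to the normalized weight $\Delta(z)^4\prod_je^{z_j}z_j^{-N}dz_j$. This weight is analytic, so the circle may be enlarged beyond $y+d$. The Cauchy identity
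\[
\prod_j\left(1-\frac{y}{z_j}\right)^{-N}\left(1-\frac{y+d}{z_j}\right)^{-N}=\sum_{l(\kappa)\le n}[N]_\kappa\frac{C_\kappa(Y)}{|\kappa|!}\frac{C_\kappa(1/z)}{C_\kappa(1_n)}
\]
then shows that the sum in Eq.~\eqref{series} is the average of the product on the left. De Bruijn's formula converts this average into a ratio of $N\times N$ Pfaffians:
\begin{equation}
E(\lambda)=e^{-\gamma N^2(\lambda+1/2)}\,\frac{\Pf\bigl[(k-j)\,\varphi_{j+k-1}(d\lambda,d+d\lambda)\bigr]_{j,k=0}^{N-1}}{\Pf\bigl[(k-j)\,\varphi_{j+k-1}(0,0)\bigr]_{j,k=0}^{N-1}},\label{Pf}
\end{equation}
\[
\varphi_m(y_1,y_2)=\oint\frac{dz}{2\pi i}\frac{z^{N+m}e^z}{(z-y_1)^N(z-y_2)^N}.
\]
The contour encloses both poles, so $E$ is an elementary function. For $N=2$ it is
\[
E(\lambda)=e^{-2\gamma\lambda}\left[(1+\lambda)^2+\lambda^2e^{-2\gamma}-\lambda(1+\lambda)(1-e^{-2\gamma})/\gamma\right].
\]
As $\gamma\to0$ at fixed $y=2\gamma\lambda$, this tends to $e^{-y}(1+y+y^2/6)$, as required by Eq.~\eqref{weak}.

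\subsection{Threshold with time-reversal symmetry}

Finally we show that, for $\beta=2$ and also for $\beta=1$ with $N$ even,
\begin{equation}
\lim_{N\to\infty}\Prob(N^2R_{\min}>r)=\begin{cases}1,&\gamma\le1,\\ \exp[-\frac12\beta(\gamma-1)r],&\gamma>1.\end{cases}\label{law}
\end{equation}
We do so by bounding $E(r/N^2)$ from both sides.

\emph{Upper bound.} Substitute $x_k\to x_k+y$ and $u_j\to u_j-y$ in $Z(y,d)$. This leaves $x_k+u_j$ unchanged and produces the weight \eqref{w} with $d$ replaced by $d+y$. With the normalization \eqref{series} we obtain
\begin{equation}
E(\lambda)=(1+\lambda)^{nN+N-n}e^{-\gamma nN\lambda}\Bigl\langle\prod_j\Theta(u_j-y)(1-y/u_j)^{2/\beta-1}\Bigr\rangle_{d+y}.\label{shift}
\end{equation}
For $\beta\le2$ the average is at most one. Setting $\lambda=r/N^2$ gives the upper bound for $\gamma>1$. For $\gamma\le1$ there is nothing to prove.

\emph{Lower bound.} For $\beta\le2$ the weight $w$ is log-concave on the convex set of ordered $x$'s and $u$'s. By Pr\'ekopa's theorem \cite{Prekopa}, $\ln E(\lambda)$ is concave. Since $E(0)=1$, for any fixed $\lambda>0$ and large $N$,
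\begin{equation}
\ln E(r/N^2)\ge\frac{r}{N^2\lambda}\ln E(\lambda).\label{concave}
\end{equation}
It therefore suffices to know $\ln E(\lambda)$ to order $N^2$.

To that order, the logarithm of the partition function of a multi-component log-gas is given by the minimum of its electrostatic energy. This is a theorem \cite{BLW} when the matrix of exponents is positive definite with nonnegative entries and the potential is confining. Both conditions hold here: the matrix is $\bigl(\begin{smallmatrix}\beta&1\\1&4/\beta\end{smallmatrix}\bigr)$, and the potential grows linearly. In terms of the normalized distributions $\mu$ of the $x_k/N$ and $\nu$ of the $u_j/N$, the energy of the gas \eqref{w} is $nN$ times
\[
\int x\,d\mu-\int u\,d\nu-\iint\ln|x-x'|\,d\mu\,d\mu-\iint\ln|u-u'|\,d\nu\,d\nu-\iint\ln(x+u)\,d\mu\,d\nu.
\]
This functional does not contain $\beta$. Hence the limit $\Psi(\lambda)=-\lim(nN)^{-1}\ln E(\lambda)$ exists and is the same for $\beta=1$ and $\beta=2$. We may thus calculate it from the matrix model.

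For $\beta=2$ the average in Eq.~\eqref{shift} is the probability that $GG^\dagger+D$, with $D=\diag(y1_N,-d1_N)$, has only $N$ positive eigenvalues. Compare the two Schur complements of $\bigl(\begin{smallmatrix}D&G\\G^\dagger&-1\end{smallmatrix}\bigr)$. They show that the number of positive eigenvalues of $GG^\dagger+D$ exceeds $N$ by that of $W_2/d-W_1/y-1$. Therefore
\begin{equation}
E(\lambda)=(1+\lambda)^{N^2}e^{-\gamma N^2\lambda}\Prob(W_2-W_1/\lambda<\gamma N).\label{dual}
\end{equation}

For $\gamma>1$ and small $\lambda$ the last probability tends to one. To see this, let $L$ be the span of the eigenvectors of $W_1$ with eigenvalue below $\delta N$. By the Marchenko--Pastur law, $\dim L/N$ tends to a number $\eta$ that vanishes with $\delta$. Since $G_2$ is independent of $L$, its norm is, with probability tending to one, below $(1+2\sqrt\eta)\sqrt N$ on $L$ and below $3\sqrt N$ on the whole space. For a unit vector $\psi$ whose component orthogonal to $L$ has length $s$, it follows that
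\[
\frac1N\psi^\dagger(W_2-W_1/\lambda)\psi\le(1+2\sqrt\eta+3s)^2-\frac{\delta s^2}{\lambda}\le\frac{(1+2\sqrt\eta)^2}{1-9\lambda/\delta},\qquad 9\lambda<\delta.
\]
This is less than $\gamma$ if first $\delta$ and then $\lambda$ are chosen small enough.

Hence $\Psi(\lambda)=\gamma\lambda-\ln(1+\lambda)$ for $\gamma>1$ and small $\lambda$. We take $N\to\infty$ and then $\lambda\to0$ in Eq.~\eqref{concave}, and obtain $\liminf\ln E(r/N^2)\ge-\frac12\beta(\gamma-1)r$.

For $\gamma\le1$, the counting rule above Eq.~\eqref{M} shows that $\Psi$ is a nondecreasing function of $\gamma$. The same lower bound therefore holds with $\gamma$ replaced by any number greater than one. This completes the proof of Eq.~\eqref{law}.

\section{Conclusion}

Without time-reversal symmetry, the Laguerre ensemble \eqref{weak} extends to all absorption strengths once a source is added. The reflection eigenvalues are then given by the positive eigenvalues of the matrix \eqref{X}, and all their correlations by the kernel \eqref{K}. For many channels the smallest eigenvalue passes through three regimes:
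\begin{itemize}
\item For $\gamma<1$ it is of order one, with the Tracy--Widom fluctuations \eqref{TW}.
\item For $|\gamma-1|\sim N^{-1/2}$ it is of order $N^{-3/2}$, with the distribution \eqref{crit}.
\item For $\gamma>1$ it is of order $N^{-2}$, with the exponential distribution \eqref{law}.
\end{itemize}
With time-reversal symmetry its distribution is the Pfaffian \eqref{Pf}. The threshold remains at $\gamma=1$, and above it the limiting distribution of $N^2R_{\min}$ has twice the mean. Since $1-R_k$ is exactly the ratio of a proper delay time of the absorbing cavity to the absorption time \cite{SS03}, these results apply to the delay times as well.

We have assumed an ideal contact throughout, and the results for $\beta=1$ inherit from Eq.~\eqref{w} the restriction to even $N$. The higher correlation functions for $\beta=1$, and the analogues of Eqs.~\eqref{TW} and \eqref{crit} in that case, are not obtained here.

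\end{document}
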